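\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HUT}{\mathcal{H}^{\mathrm{UT}}}
\newcommand{\HUTz}{\mathcal{H}^{\mathrm{UT}}_0}
\newcommand{\KPZ}{\mathfrak{h}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdd}{\overset{\mathrm{f.d.d.}}{=}}

\title[A SHORT IDENTIFICATION OF THE KPZ UPPER-TAIL FIELD]
{A Short Identification of the KPZ Upper-Tail Field}
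\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Zhang recently proved that, at nonnegative times, the grounded KPZ
upper-tail field of Liu and Zhang is the KPZ fixed point with initial profile
$B_{\mathrm{ts}}(2x)-2|x|$. His proof controls the conditioned profile by
Brownian comparison and tent estimates. We give a short proof that needs no
such estimates. Its inputs are the finite-dimensional limit that defines the
field, the law of the field at time zero, and basic properties of the directed
landscape. The idea is to decompose one unit of time before the conditioned
point. We also derive Zhang's representation at negative times, and we show
that the convergence to the upper-tail field is locally uniform on the whole
plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Growing interfaces in the Kardar--Parisi--Zhang class are described at large
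scales by the KPZ fixed point, a Markov process constructed by Matetski,
Quastel and Remenik \cite{MQR21}. This process can be driven by the directed
landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV22}. The height
evolving from a profile $h_0$ is then
\begin{equation}\label{eq:variational}
  \KPZ(x,t;h_0)=\sup_{y\in\R}\{h_0(y)+\cL(y,0;x,t)\},\quad t>0,
  \qquad \KPZ(x,0;h_0)=h_0(x);
\end{equation}
see \cite{NQR20}. We write $\cH(x,t)=\cL(0,0;x,t)$ for the narrow-wedge
solution.

The effect of conditioning $\cH(0,1)$ to be large depends on where the
interface is observed. Liu and Wang \cite{LW24} found Brownian-bridge
fluctuations at earlier times, and Nissim and Zhang \cite{NZ22} found
Tracy--Widom fluctuations at later times. Liu, Liu and Ying \cite{LLY26}
obtained the half-Brownian KPZ fixed point at the edge of the affected region.
At the conditioned time the profile has the shape of a tent, as shown by
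Ganguly and Hegde \cite{GH22}. Ganguly, Hegde and Zhang \cite{GHZ25} compared
the sides of this tent with Brownian bridges in their work on conditioned
geodesics.

Liu and Zhang \cite{LZ25} examined the immediate neighborhood of the high
point. They proved that, given $\cH(0,1)\ge L$, the field
\begin{equation}\label{eq:rescaled}
  \sqrt L\,\bigl[\cH(L^{-1}x,1+L^{-3/2}t)-L\bigr]
\end{equation}
converges in finite-dimensional distributions as $L\to\infty$. The limit
$\HUT(x,t)$, $(x,t)\in\R^2$, is the \emph{upper-tail field}, and
$\HUTz=\HUT-\HUT(0,0)$ is its grounded version. They also verified a property,
which they attribute to Dauvergne, that $\HUTz(\cdot,0)$ is distributed as
\begin{equation}\label{eq:vprofile}
  h_\vee(x)=B_{\mathrm{ts}}(2x)-2|x|,
\end{equation}
where $B_{\mathrm{ts}}$ is a standard two-sided Brownian motion.

R.~Zhang \cite{Zha26} then showed that the field evolves from this profile
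according to \eqref{eq:variational}. The difficulty is that finite-dimensional
convergence of profiles does not imply convergence of suprema. He resolves it
with an oscillation bound and a localization bound for the conditioned profile.
These rest on the Brownian comparison and the tent estimate of \cite{GHZ25}, a
dyadic decomposition of space, and a comparison of global tail bounds for $\cL$
with Tracy--Widom asymptotics. We show that all of these steps can be omitted.
Our proof of his theorem starts from the same two results of \cite{LZ25}, and
beyond them it uses only qualitative properties of $\cL$.

\subsection{Main results}

Throughout, $h_\vee$ is independent of $\cL$. Our main contribution is a new
proof of the following statement, which is \cite[Theorem~1.1]{Zha26}.

\begin{theorem}[Positive-time representation]\label{thm:main}
In the sense of finite-dimensional distributions,
\[
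  \bigl\{\HUTz(z):z\in\R\times[0,\infty)\bigr\}
  \fdd
  \bigl\{\KPZ(z;h_\vee):z\in\R\times[0,\infty)\bigr\}.
\]
\end{theorem}

A change of base point then gives the law of the field at all times.

\begin{theorem}[All-time representation]\label{thm:alltime}
Let $z_*=(x_*,t_*)$ with $t_*\le0$, and put $V=\KPZ(-z_*;h_\vee)$. Then
$d\mathbb Q=e^{2V+2t_*/3}\,d\Pp$ is a probability measure, and for all
$z_1,\dots,z_m\in\R\times[t_*,\infty)$,
\[
  \Law\Bigl(\bigl\{\HUTz(z_i)\bigr\}_{i=1}^m\Bigr)
  =\Law_{\mathbb Q}\Bigl(\bigl\{\KPZ(z_i-z_*;h_\vee)-V\bigr\}_{i=1}^m\Bigr).
\]
\end{theorem}

Choosing $z_*$ to be an earliest point among the $z_i$ gives
\cite[Theorem~1.3]{Zha26}. Neither proof requires tightness in a function
space. The method does give such tightness, however, and so extends the
time-zero statement \cite[Corollary~3.3]{Zha26} to the whole plane.

\begin{proposition}[Locally uniform convergence]\label{prop:uniform}
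The field $\HUT$ has a continuous version. For every $R>0$, the field
\eqref{eq:rescaled} conditioned on $\cH(0,1)\ge L$ converges to it in
distribution in $C([-R,R]^2)$.
\end{proposition}

The large-scale limits of $\HUT$, proved in \cite[Proposition~1.8]{LZ25} and
derived again in \cite{Zha26}, are not treated here.

\subsection{Proof strategy and organization}

We work in the coordinates of \eqref{eq:rescaled}, so the conditioning takes
place at time $0$. As in \cite{Zha26}, the height at a later point $(x,t)$ is a
maximum over positions at time $0$, and the landscape after time $0$ is
unaffected by the conditioning. It is enough to show that this maximum is
nearly attained on a fixed finite set, uniformly in $L$.

To do so, we look at the position $w$ of an optimal path at time $-1$. A large
value of $|w|$ would force a large height increment between $(x,t)$ and
$(x,t+1)$. This increment is tight, so $w$ is confined to a compact set. The
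cost of routing the path through the finite set is then bounded by a small
quantity that does not depend on $L$ and involves only the landscape after
time $-1$. Finally, superadditivity shows that unlikely events for this part of
the landscape remain unlikely under the conditioning. Both ingredients have
classical counterparts: the envelope inequality for Hopf--Lax formulas, and the
supermultiplicativity of upper tails in last-passage percolation.

Section~\ref{sec:preliminaries} states the results that we quote.
Section~\ref{sec:positive} contains the whole proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:alltime} and~\ref{sec:uniform} prove
Theorem~\ref{thm:alltime} and Proposition~\ref{prop:uniform}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The directed landscape}

The directed landscape $\cL(y,s;x,t)$ is defined for $x,y\in\R$ and $s<t$, and
is almost surely continuous in all four variables. For $z=(x,t)$ we also write
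$\cL(y,s;z)$. Let $\cF_{\le r}$ and $\cF_{\ge r}$ be the $\sigma$-fields
generated by the values $\cL(y,s;x,t)$ with $t\le r$ and with $s\ge r$,
respectively. The following facts are from \cite{DOV22}.

\begin{itemize}
\item \emph{Metric composition.} Almost surely, for all $s<r<t$ and $w,x\in\R$,
\begin{equation}\label{eq:composition}
  \cL(w,s;x,t)=\max_{y\in\R}\{\cL(w,s;y,r)+\cL(y,r;x,t)\},
\end{equation}
and the maximum is attained.

\item \emph{Independent increments.} For each $r$, the $\sigma$-fields
$\cF_{\le r}$ and $\cF_{\ge r}$ are independent.

\item \emph{Symmetries} \cite[Lemma~10.2]{DOV22}. The law of $\cL$ is invariant
under time shifts, and $a\cL(a^{-2}y,a^{-3}s;a^{-2}x,a^{-3}t)$ is a directed
landscape for each $a>0$.

\item \emph{One-point law.} The variable $(t-s)^{-1/3}\cL(0,s;0,t)$ has the GUE
Tracy--Widom law. In particular, its support is unbounded above.

\item \emph{Parabolic shape} (a weak form of \cite[Corollary~10.7]{DOV22}). For
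each $s$, almost surely,
\begin{equation}\label{eq:parabola}
  \cL(w,s;x,t)=-\frac{w^2}{t-s}+o(w^2)\qquad\text{as }|w|\to\infty,
\end{equation}
uniformly for $(x,t)$ in compact subsets of $\R\times(s,\infty)$.
\end{itemize}

\subsection{The upper-tail field}

By the symmetries of $\cL$, the field \eqref{eq:rescaled} has the same law as
\[
  H_L(x,t)=\cL(0,-L^{3/2};x,t)-L^{3/2},\qquad t>-L^{3/2}.
\]
We use this realization, in which one landscape serves for every $L$. We always
take $L$ so large that the times under discussion exceed $-L^{3/2}$. Put
\[
  A_L=\{H_L(0,0)\ge0\},\qquad \Pp_L=\Pp(\,\cdot\mid A_L).
\]
For Theorem~\ref{thm:main} we need the convergence that defines the field and
its law at time zero \cite[Theorem~1.1(a) and Proposition~1.5(d)]{LZ25}:
\begin{gather}
  H_L\Longrightarrow\HUT
  \quad\text{under $\Pp_L$, in finite-dimensional distributions on $\R^2$},
  \label{eq:fdd}\\
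  \HUTz(\cdot,0)\fdd h_\vee.
  \label{eq:timezero}
\end{gather}
In particular, the height at each fixed point $z\in\R^2$ is tight:
\begin{equation}\label{eq:tight}
  \lim_{M\to\infty}\limsup_{L\to\infty}\Pp_L\bigl(|H_L(z)|\ge M\bigr)=0.
\end{equation}

\section{Positive-time representation}\label{sec:positive}

Let $D_1\subset D_2\subset\cdots$ be nonempty finite sets whose union is dense
in $\R$. For $z\in\R\times(0,\infty)$ define
\begin{equation}\label{eq:HLn}
  H_{L,n}(z)=\max_{y\in D_n}\{H_L(y,0)+\cL(y,0;z)\}.
\end{equation}
By \eqref{eq:composition}, $H_{L,n}(z)\le H_L(z)$. The theorem will follow once
the difference is known to be small uniformly in $L$.

\begin{proposition}[Finite approximation]\label{prop:finite}
For every $z\in\R\times(0,\infty)$ and $\eps>0$,
\[
  \lim_{n\to\infty}\limsup_{L\to\infty}
  \Pp_L\bigl(H_L(z)-H_{L,n}(z)>\eps\bigr)=0.
\]
\end{proposition}

\subsection{Removing the conditioning}

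\begin{lemma}[Contiguity]\label{lem:contiguity}
Fix $s<0$. If $E_n\in\cF_{\ge s}$ and $\Pp(E_n)\to0$, then
\[
  \lim_{n\to\infty}\limsup_{L\to\infty}\Pp_L(E_n)=0.
\]
\end{lemma}

\begin{proof}
For $M>0$, let $C_L=\{H_L(0,s)>-M\}$ and $p_M=\Pp(\cL(0,s;0,0)\ge M)>0$. The
event $C_L$ is independent of $\cF_{\ge s}$. Since
$H_L(0,0)\ge H_L(0,s)+\cL(0,s;0,0)$, we have $\Pp(A_L)\ge p_M\Pp(C_L)$. Hence
\[
  \Pp_L(E_n)\le\Pp_L(C_L^c)+\frac{\Pp(C_L)\Pp(E_n)}{\Pp(A_L)}
  \le\Pp_L\bigl(H_L(0,s)\le-M\bigr)+\frac{\Pp(E_n)}{p_M}.
\]
Send $L$, then $n$, then $M$ to infinity, and use \eqref{eq:tight}.
\end{proof}

\subsection{Finite approximation}

Let $z$ and $p$ be points with time coordinates greater than $s$. By
\eqref{eq:composition}, there is a $w\in\R$ with
$H_L(z)=H_L(w,s)+\cL(w,s;z)$. We call it a \emph{maximizer for $z$ at time
$s$}. Subtracting this equality from $H_L(p)\ge H_L(w,s)+\cL(w,s;p)$ gives
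\begin{equation}\label{eq:envelope}
  H_L(p)-H_L(z)\ge\cL(w,s;p)-\cL(w,s;z).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Write $z=(x,t)$ and $z'=(x,t+1)$. For $w\in\R$ define
\begin{align*}
  G(w)&=\cL(w,-1;z')-\cL(w,-1;z),\\
  \Delta_n(w)&=\cL(w,-1;z)-\max_{y\in D_n}\{\cL(w,-1;y,0)+\cL(y,0;z)\}.
\end{align*}
These functions are continuous and $\cF_{\ge-1}$-measurable, and they do not
depend on $L$. Fix $M>0$ and let
\[
  E_n=\{\text{there is a $w\in\R$ with $G(w)<M$ and $\Delta_n(w)>\eps$}\}.
\]
It suffices to test rational $w$, so $E_n\in\cF_{\ge-1}$. By
\eqref{eq:parabola},
\[
  G(w)=\Bigl(\frac1{t+1}-\frac1{t+2}\Bigr)w^2+o(w^2),
\]
so the set $\{G\le M\}$ is almost surely compact. By \eqref{eq:composition} and
continuity, $\Delta_n(w)\downarrow0$ for every $w$, and by Dini's theorem the
convergence is uniform on this set. Therefore $\Pp(E_n)\to0$.

Now let $w$ be a maximizer for $z$ at time $-1$. Taking $p=z'$ in
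\eqref{eq:envelope} gives
\[
  G(w)\le H_L(z')-H_L(z).
\]
Taking $p=(y,0)$, adding $\cL(y,0;z)$ to both sides, and maximizing over
$y\in D_n$ gives
\[
  H_L(z)-H_{L,n}(z)\le\Delta_n(w).
\]
These two inequalities imply
\[
  \Pp_L\bigl(H_L(z)-H_{L,n}(z)>\eps\bigr)
  \le\Pp_L(E_n)+\Pp_L\bigl(H_L(z')-H_L(z)\ge M\bigr).
\]
Send $L$, then $n$, then $M$ to infinity. The first term on the right vanishes
by Lemma~\ref{lem:contiguity}, and the second by \eqref{eq:tight}.
\end{proof}

\subsection{Proof of the representation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z\in\R\times(0,\infty)$ put
$\KPZ_n(z)=\max_{y\in D_n}\{h_\vee(y)+\cL(y,0;z)\}$. For $z=(x,0)$ put
$\KPZ_n(z)=h_\vee(x)$ and $H_{L,n}(z)=H_L(z)$. Fix
$z_1,\dots,z_m\in\R\times[0,\infty)$.

The event $A_L$ and the profile $H_L(\cdot,0)$ are $\cF_{\le0}$-measurable.
Under $\Pp_L$, the landscape after time $0$ therefore keeps its law and is
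independent of this profile. The maximum in \eqref{eq:HLn} involves only
finitely many values of each. So \eqref{eq:fdd}, \eqref{eq:timezero} and the
continuous mapping theorem show that, under $\Pp_L$ and for fixed $n$,
\[
  \bigl\{H_{L,n}(z_i)-H_L(0,0)\bigr\}_{i=1}^m
  \Longrightarrow\bigl\{\KPZ_n(z_i)\bigr\}_{i=1}^m
  \qquad\text{as }L\to\infty.
\]
By continuity of $h_\vee$ and $\cL$, almost surely
$\KPZ_n(z_i)\to\KPZ(z_i;h_\vee)$ as $n\to\infty$. This limit is finite by
\eqref{eq:parabola}, since $h_\vee$ is bounded above.
Proposition~\ref{prop:finite} is the condition under which the limits in $L$
and $n$ may be interchanged \cite[Theorem~3.2]{Bil99}. Thus, under $\Pp_L$,
\[
  \bigl\{H_L(z_i)-H_L(0,0)\bigr\}_{i=1}^m
  \Longrightarrow\bigl\{\KPZ(z_i;h_\vee)\bigr\}_{i=1}^m.
\]
By \eqref{eq:fdd}, the same vector converges in law to
$\{\HUTz(z_i)\}_{i=1}^m$, so the two limits have the same law.
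\end{proof}

\section{All-time representation}\label{sec:alltime}

Theorem~\ref{thm:alltime} is an analogue of the time-change formula of Basrak
and Segers \cite{BS09} for tail processes of regularly varying time series; see
also \cite{PS18} and \cite[Lemma~2.2]{Sou20}. We adapt the usual proof of that
formula, which conditions on two exceedances in either order. This replaces the
differentiation of joint tail functions in \cite{Zha26}.

We quote three more facts from \cite{LZ25}. Fix $z_*=(x_*,t_*)\in\R^2$ and
$M\in\R$, and let $A_L'=\{H_L(z_*)\ge-M\}$.
\begin{enumerate}
\item[(a)] Given $A_L'$, the field $H_L$ converges in finite-dimensional
distributions to $\HUT(\cdot-z_*)-M$ \cite[Theorem~1.1(a)]{LZ25}.
\item[(b)] $\Pp(A_L')/\Pp(A_L)\to e^{2t_*/3+2M}$. This is a consequence of the
Tracy--Widom tail asymptotics, and is the one-point case of
\cite[Proposition~1.13]{LZ25}.
\item[(c)] The variable $\HUT(0,0)$ is exponential of rate $2$ and independent
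of $\HUTz$ \cite[Proposition~1.5(a),(c)]{LZ25}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:alltime}]
Let $\phi:\R^m\to[0,\infty)$ be bounded and continuous. For a field $f$, set
\[
  \Phi(f)=\phi\bigl(f(z_1)-f(0,0),\dots,f(z_m)-f(0,0)\bigr).
\]
Adding a constant to $f$ does not change $\Phi(f)$. We start from the identity
\[
  \E\bigl[\Phi(H_L)\1_{A_L'}\bigm|A_L\bigr]
  =\frac{\Pp(A_L')}{\Pp(A_L)}\,\E\bigl[\Phi(H_L)\1_{A_L}\bigm|A_L'\bigr].
\]
By (c), the one-point laws of $\HUT$ have no atoms. We may therefore let
$L\to\infty$ using \eqref{eq:fdd}, (a) and (b), and obtain
\begin{align*}
  \E\bigl[\Phi(\HUTz)\1_{\{\HUT(z_*)\ge-M\}}\bigr]
  &=e^{2t_*/3+2M}\,
    \E\bigl[\Phi\bigl(\HUTz(\cdot-z_*)\bigr)\1_{\{\HUT(-z_*)\ge M\}}\bigr]\\
  &=e^{2t_*/3}\,
    \E\Bigl[\Phi\bigl(\HUTz(\cdot-z_*)\bigr)
    \min\bigl\{e^{2M},e^{2\HUTz(-z_*)}\bigr\}\Bigr].
\end{align*}
In the second line we integrated out $\HUT(0,0)$ using (c). Monotone
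convergence as $M\to\infty$ gives
\[
  \E\bigl[\Phi(\HUTz)\bigr]
  =\E\Bigl[e^{2\HUTz(-z_*)+2t_*/3}\,
  \phi\Bigl(\bigl\{\HUTz(z_i-z_*)-\HUTz(-z_*)\bigr\}_{i=1}^m\Bigr)\Bigr].
\]
The points $-z_*$ and $z_i-z_*$ have nonnegative time coordinates. By
Theorem~\ref{thm:main}, we may replace $\HUTz$ on the right by
$\KPZ(\cdot\,;h_\vee)$. The choice $\phi=1$ shows that $\mathbb Q$ has mass
one, and general $\phi$ gives the equality of laws.
\end{proof}

\section{Locally uniform convergence}\label{sec:uniform}

The argument for Proposition~\ref{prop:finite} also bounds the modulus of
continuity of $H_L$.

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $K=[-R,R]^2$, $s=-R-1$ and $z'=(0,R+1)$. By \eqref{eq:parabola}, the
continuous function
\[
  G_K(w)=\min_{z\in K}\{\cL(w,s;z')-\cL(w,s;z)+\cL(0,s;z)\}
\]
tends to infinity with $|w|$. Fix $M>0$ and, with the convention
$\sup\emptyset=0$, put
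\[
  \omega_n=\sup\bigl\{|\cL(w,s;z)-\cL(w,s;p)|:
  G_K(w)<M,\ z,p\in K,\ |z-p|<1/n\bigr\}.
\]
Then $\omega_n$ is $\cF_{\ge s}$-measurable, and $\omega_n\to0$ almost surely
because $\cL$ is uniformly continuous on compact sets.

Let $z\in K$ and let $w$ be a maximizer for $z$ at time $s$. Adding the
inequality $H_L(z)-H_L(0,s)\ge\cL(0,s;z)$ to \eqref{eq:envelope} with $p=z'$
shows that $G_K(w)\le H_L(z')-H_L(0,s)$. If this last quantity is less than
$M$, then \eqref{eq:envelope} gives $H_L(z)-H_L(p)\le\omega_n$ for all $p\in K$
with $|z-p|<1/n$. Since $z\in K$ was arbitrary, for every $\eps>0$,
\[
  \Pp_L\Bigl(\sup_{z,p\in K,\ |z-p|<1/n}|H_L(z)-H_L(p)|>\eps\Bigr)
  \le\Pp_L(\omega_n>\eps)+\Pp_L\bigl(H_L(z')-H_L(0,s)\ge M\bigr).
\]
By Lemma~\ref{lem:contiguity} and \eqref{eq:tight}, the right side vanishes as
$L$, then $n$, then $M$ tend to infinity. Together with \eqref{eq:tight} and
the Arzel\`a--Ascoli theorem, this gives tightness in $C(K)$ along every
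sequence $L\to\infty$. The limit is identified by \eqref{eq:fdd}. The limits
for different $R$ are consistent, so they define a continuous version of $\HUT$
on $\R^2$.
\end{proof}

\end{document}
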